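# Lower bounds for gluing times of partially hyperbolic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sumi, Varandas and Yamamoto proved that a partially hyperbolic attractor with two hyperbolic critical elements of suitably different indices fails weak specification. We extend this from attractors to locally maximal sets, and to arbitrary compact invariant sets when a singularity is present. We also strengthen the conclusion to a lower bound on the time needed to join two orbit segments of length $n$. The bound is logarithmic in general, and linear in the presence of a singularity or of a strong unstable bundle of the right dimension. In particular, every sectional-hyperbolic set with sublinear gluing times is hyperbolic.

## 1. Results

Let $X$ be a $C^1$ vector field on a closed $d$-dimensional manifold $M$, with flow $\phi_t$. A compact invariant set $\Lambda$ is *partially hyperbolic* if it has a continuous invariant splitting $T_\Lambda M=E^s\oplus E^c$ and constants $C,\lambda>0$ with
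$$\|D\phi_t|E^s_a\|\le Ce^{-\lambda t},\qquad \|D\phi_t|E^s_a\|\,\|D\phi_{-t}|E^c_{\phi_ta}\|\le Ce^{-\lambda t}\qquad(a\in\Lambda,\ t\ge0).$$
Put $s=\dim E^s$; we allow $s=0$. The set is *sectional-hyperbolic* if, in addition, its singularities are hyperbolic and areas of 2-planes in $E^c$ grow uniformly exponentially. It is *locally maximal* if it is the largest invariant set in some open neighbourhood. The *index* of a hyperbolic singularity or periodic orbit is the dimension of its contracting subspace.

A point $z$ *$\varepsilon$-traces* the segment $(a,t)$ if $\operatorname{dist}(\phi_uz,\phi_ua)\le\varepsilon$ for $0\le u\le t$. To *glue $(a,t)$ to $(b,t')$ at scale $\varepsilon$ with gap $\tau\ge0$* is to find $z\in\Lambda$ that $\varepsilon$-traces $(a,t)$ and such that $\phi_{t+\tau}z$ $\varepsilon$-traces $(b,t')$.

Let $G_\varepsilon(n)\in[0,\infty]$ be the infimum of the numbers $g$ such that any two segments in $\Lambda$ of length at most $n$ can be glued at scale $\varepsilon$ with some gap at most $g$.

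Specification, its two-segment version called *weak specification* in [SVY], and the gluing orbit property of [BV] each imply that every $G_\varepsilon$ is bounded. Tempered specification and tempered gluing (see [S] for maps) allow sublinear gaps, and imply $G_\varepsilon(n)=o(n)$.

### Previous results

- Sumi, Varandas and Yamamoto [SVY, Theorem B] proved that a partially hyperbolic attractor containing a hyperbolic critical element of index $s$ and one of larger index fails weak specification. They deduced that a sectional-hyperbolic attractor with weak specification is hyperbolic [SVY, Theorem A]. They asked which partially hyperbolic flows have weaker specification properties.
- Bomfim, Torres and Varandas [BTV2] proved that partially hyperbolic diffeomorphisms with two such saddles fail the gluing orbit property.
- Flows that have weak specification or gluing $C^1$-robustly are Anosov, as are $C^1$-generic flows with these properties [AST, BV].
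- Wen and Wen [WW] proved that nontrivial chain transitive singular hyperbolic sets with a singularity fail the shadowing property, which is a different tracing property.

I know of no earlier lower bound on the growth rate of $G_\varepsilon$ in these settings.

### The new theorem

**Theorem 1.** *Let $\Lambda$ be a partially hyperbolic compact invariant set satisfying*

**(H)** *$\Lambda$ has more than one point, and contains a hyperbolic periodic orbit of index $s$ or a hyperbolic singularity of index at most $s+1$.*

*In each of the cases (A)–(C) there are $\varepsilon,c>0$ such that the stated bound holds for all large $n$.*

**(A)** *If $\Lambda$ contains a singularity, hyperbolic or not, then $G_\varepsilon(n)\ge cn$.*

**(B)** *If $\Lambda$ is locally maximal and contains a hyperbolic periodic orbit $O$ of index greater than $s$, then $G_\varepsilon(n)\ge c\log n$.*

**(C)** *Suppose in (B) that $\Lambda$ is also partially hyperbolic for $-X$, with a contracted bundle $E^u$ of dimension $d-1-\operatorname{ind}O$. Then $G_\varepsilon(n)\ge cn$.*

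**(D)** *In all these cases, gluing with bounded gaps fails at some scale even if tracing is allowed an increasing time change with difference quotients in $[1/2,2]$. In particular, the reparametrized gluing orbit property of [BTV1] fails.*

Attractors are locally maximal, so (A) and (B) contain [SVY, Theorem B]. Part (C) applies, for example, to a locally maximal set with a partially hyperbolic splitting $E^s\oplus E^0\oplus E^u$, $\dim E^0=2$, and two hyperbolic periodic orbits of different indices.

**Corollary 2.**

1. *A sectional-hyperbolic set with more than one point and with a singularity satisfies the linear bound. Hence every sectional-hyperbolic set with $G_\varepsilon(n)=o(n)$ for all $\varepsilon$ is hyperbolic.*
2. *The linear bound holds for every compact invariant set that has more than one point and contains a hyperbolic singularity whose stable or unstable manifold has dimension at most one. No splitting is assumed. When $d=3$, this covers every hyperbolic singularity.*
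3. *A locally maximal partially hyperbolic set of a $C^1$ diffeomorphism, with hyperbolic periodic points of indices $s$ and greater than $s$, satisfies the logarithmic bound. If the splitting is $E^s\oplus E^0\oplus E^u$ with $\dim E^0=1$, it satisfies the linear bound.*

*Proof.* (1) Area expansion forces each singularity to have index at most $s+1$, so (A) applies. Sectional-hyperbolic sets without singularities are hyperbolic [MM].

(2) Apply (A) with $s=0$ to $X$ or $-X$. Time reversal does not change $G_\varepsilon$.

(3) Apply (B) and (C) to the suspension. Every $C^1$ flow is $C^1$ conjugate to one generated by a $C^1$ vector field [H]. ∎

Section 7 shows that the index thresholds in (H) cannot be raised, and that local maximality cannot be dropped from (B) or (C). I do not know whether the bound in (B) is always linear. Almost specification, which allows tracing mistakes, is not treated here.

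The main tool is Proposition 6: a long future near the critical element in (H) determines a comparably long past in the central directions. The use of a saddle whose stable manifold is a strong stable leaf comes from [BDT, SVY].

## 2. Chords and cones

Embed $M$ smoothly in some $\mathbb R^N$ and use Euclidean distance. This only changes scales by a bounded factor. A *chord* is a difference of two points of $M$. Fix $K\ge1$ with
$$|X|\le K,\qquad |\phi_ta-\phi_tb|\le e^{K|t|}|a-b|.$$

A vector $v\in\mathbb R^N$ is *$\beta$-stable at $a\in\Lambda$* if $\operatorname{dist}(v,E^s_a)\le\beta|v|$. It is *$\beta$-central at $a$* if $\operatorname{dist}(v,E^c_a)\le\beta|v|$.

Let $P^s_a,P^c_a$ be orthogonal projection onto $T_aM$ followed by the projections of the splitting. Fix $\alpha>0$ with $2\alpha(1+\|P^*_a\|)\le\frac12$ for all $a\in\Lambda$ and $*=s,c$. Then
$$\begin{aligned}
v\text{ is $2\alpha$-stable at }a&\ \Longrightarrow\ |P^s_av-v|\le|v|/2,\\
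v\text{ is $2\alpha$-central at }a&\ \Longrightarrow\ |P^c_av-v|\le|v|/2.
\end{aligned}\tag{1}$$
A nonzero $2\alpha$-central vector also has $|P^s_av|<|v|/2$. So no nonzero vector is both $2\alpha$-stable and $2\alpha$-central.

**Lemma 3.** *For each $\beta\in(0,\alpha]$ there are $T,\delta_0>0$ with the following property. Suppose $a\in\Lambda$, $t\ge T$, and $b,b'\in M$ both $\delta_0$-trace $(a,t)$. If $b-b'$ is not $\beta$-stable at $a$, then $\phi_tb-\phi_tb'$ is $\beta$-central at $\phi_ta$.*

*Proof.* By domination, there is $T$ such that for $t\ge T$ the map $D\phi_t$ sends tangent vectors that are not $\beta/2$-stable to $\beta/2$-central vectors.

Let $v$ be the orthogonal projection of $b-b'$ onto $T_aM$. As $b,b'\to a$,
$$b-b'=v+o(|v|),\qquad \phi_tb-\phi_tb'=D\phi_t(a)v+o(|v|),$$
uniformly in $a\in\Lambda$ and $t\in[T,2T]$. Also $|D\phi_t(a)v|\ge e^{-2KT}|v|$. This proves the lemma for $t\in[T,2T]$. For larger $t$, subdivide $[0,t]$ into intervals of such lengths and iterate. ∎

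The next lemma is essentially known; compare the identity $\Lambda\cap W^{ss}(\sigma)=\{\sigma\}$ in [MPP].

**Lemma 4.** *We have $X(a)\in E^c_a$ for all $a\in\Lambda$. If $\sigma\in\Lambda$ is a singularity, then $\operatorname{dist}(a-\sigma,E^c_\sigma)=o(|a-\sigma|)$ as $a\to\sigma$ in $\Lambda$.*

*Proof.* The section $P^sX$ is bounded and invariant. Hence $P^sX(a)=D\phi_t\,P^sX(\phi_{-t}a)\to0$ as $t\to\infty$, which proves the first claim.

It follows that $P^s_\sigma X(a)=(P^s_\sigma-P^s_a)X(a)=o(|a-\sigma|)$. The map $DX(\sigma)$ preserves the splitting, so also
$$P^s_\sigma X(a)=DX(\sigma)P^s_\sigma(a-\sigma)+o(|a-\sigma|).$$
Since $DX(\sigma)$ is invertible on $E^s_\sigma$, we get $P^s_\sigma(a-\sigma)=o(|a-\sigma|)$. ∎

We use the following standard form of the stable manifold theorem. A hyperbolic singularity or periodic orbit $Q$ has an arbitrarily small embedded $C^1$ local stable manifold $W^s_{\rm loc}(Q)$, an open neighbourhood $V$, and constants $C,\mu>0$ such that
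$$\phi_{[0,n]}z\subset V\ \Longrightarrow\ \operatorname{dist}(z,W^s_{\rm loc}(Q))\le Ce^{-\mu n}.\tag{2}$$
If the whole forward orbit of $z$ stays in $V$, then $z\in W^s_{\rm loc}(Q)$. The tangent vectors to $W^s(Q)$ are exactly those with bounded forward images. The analogous statements hold for unstable manifolds.

## 3. The future determines the central past

If $G_\varepsilon(0)=\infty$ for some $\varepsilon$, Theorem 1 is trivial. So from now on assume (H) and
$$G_\varepsilon(0)<\infty\quad\text{for all }\varepsilon>0.\tag{3}$$

Let $Q$ be the critical element in (H), let $V$ be as in (2), and put $W=W^s_{\rm loc}(Q)$. We choose a regular point $x\in\Lambda\cap W$ whose forward orbit has closure in $V$.

If $Q$ is periodic, take any $x\in Q$. If $Q$ is a singularity, take a small closed ball $B\subset V$ about it that does not contain $\Lambda$. By (3), there are orbits in $\Lambda$ that start outside $B$ and come arbitrarily close to $Q$. Their last points of entry into $B$ accumulate at a point $x\in\partial B\cap\Lambda$ whose forward orbit stays in $B$.

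In both cases $T_xW$ contains $E^s_x$ and $X(x)$, and $\dim W\le s+1$. By Lemma 4,
$$T_xW=E^s_x\oplus\mathbb RX(x).\tag{4}$$

For $n\in[0,\infty]$, let $Z(\varepsilon,n)$ be the set of $w\in\Lambda$ with $|w-x|\le\varepsilon$ whose orbit stays within $\varepsilon$ of the set $\phi_{[0,\infty)}x$ up to time $n$. It contains every point of $\Lambda$ that $\varepsilon$-traces $(x,n)$.

**Lemma 5.** *There are $\varepsilon_1,C_1,\mu>0$ with the following property. For any $n\in[0,\infty]$ and $w,w'\in Z(\varepsilon_1,n)$, there is $\theta$ with $|\theta|\le C_1|w-w'|$ such that $v=w-\phi_\theta w'$ is $\alpha$-stable at $w$ or satisfies $|v|\le C_1e^{-\mu n}$.*

*Proof.* Choose a linear functional $\ell$ on $\mathbb R^N$ with $\ell|E^s_x=0$ and $\ell(X(x))=1$. Near $x$ we have $\ell(X)\ge1/2$. So for small $\varepsilon_1$ there is $\theta$ with $|\theta|\le2\|\ell\|\,|w-w'|$ and $\ell(v)=0$.

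By (2), there are $u,u'\in W$ near $x$, within $\zeta=Ce^{-\mu n}$ of $w,w'$ respectively. Local invariance gives $\phi_\theta u'\in W$, and $v$ differs from $u-\phi_\theta u'$ by at most $3\zeta$. Since $W$ is $C^1$,
$$\operatorname{dist}(v,T_xW)\le\eta|v|+6\zeta,$$
where $\eta\to0$ as $\varepsilon_1\to0$.

The linear map $\xi\mapsto\xi-\ell(\xi)X(x)$ fixes $v$ and, by (4), sends $T_xW$ onto $E^s_x$. Using continuity of $E^s$ and decreasing $\varepsilon_1$, we get
$$\operatorname{dist}(v,E^s_w)\le\tfrac\alpha2|v|+C'\zeta$$
for a constant $C'$. Thus $v$ is $\alpha$-stable whenever $|v|\ge2C'\zeta/\alpha$. ∎

Call a pair $(\Gamma,\Gamma')$ of compact subsets of $\Lambda$ *central* if
$$\operatorname{dist}(a-b,E^c_a)=o(|a-b|)$$
uniformly for $a\in\Gamma$, $b\in\Gamma'$ as $|a-b|\to0$. Call $\Gamma$ central if $(\Gamma,\Gamma)$ is. A closely related condition appears in [BC]. By Lemma 4, $(\{\sigma\},\Lambda)$ is central for every singularity $\sigma\in\Lambda$.

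**Proposition 6.** *Let $(\Gamma,\Gamma')$ be central. For every sufficiently small $\delta>0$ there are $\varepsilon\in(0,\delta/2)$ and $\gamma\in(0,1)$ with the following property. Let $n$ be sufficiently large or infinite, and let $0\le g\le k\le\gamma n$ with $k$ finite. Suppose that*

1. *$w,w'\in Z(\varepsilon,n)$;*
2. *$|\phi_{-t}w-\phi_{-t}w'|\le\varepsilon$ for $0\le t\le g$;*
3. *$\operatorname{dist}(\phi_{-t}w,\Gamma)\le\varepsilon$ and $\operatorname{dist}(\phi_{-t}w',\Gamma')\le\varepsilon$ for $g\le t\le k$.*

*Then $|\phi_{-t}w-\phi_{-t}w'|\le2\delta$ for $0\le t\le k$.*

*Proof.* Take $T,\delta_0$ from Lemma 3 with $\beta=\alpha$. Let $\delta\le\delta_0$ be so small that every chord $a-b$ of length $\delta$, with $a\in\Gamma$ and $b\in\Gamma'$, is $\alpha/2$-central at $a$.

Put $\varepsilon'=(1+KC_1)\varepsilon$, and choose $\varepsilon<\min\{\varepsilon_1,\delta/2\}$ with $\varepsilon'e^{KT}<\delta$. By compactness we may also require:

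$(*)$ If $a\in\Lambda$ is within $\varepsilon'$ of $\Gamma$, $b$ is within $\varepsilon'$ of $\Gamma'$, and $|a-b|=\delta$, then $a-b$ is $\alpha$-central at $a$.

Set $\gamma=\min\{1/2,\mu/(2K)\}$. Take $\theta$ from Lemma 5 and put
$$v(t)=\phi_{-t}w-\phi_{\theta-t}w'.$$
This differs from $\phi_{-t}w-\phi_{-t}w'$ by at most $KC_1\varepsilon<\delta$. So it suffices to show that $|v(t)|<\delta$ on $[0,k]$.

Otherwise let $t\le k$ be the first time with $|v(t)|=\delta$. Hypothesis 2 and the choice of $\varepsilon$ give $t>\max\{g,T\}$. By hypothesis 3 and $(*)$, the vector $v(t)$ is $\alpha$-central at $\phi_{-t}w$, hence not $\alpha$-stable. Lemma 3, applied along the orbit of $w$, shows that $v(0)$ is $\alpha$-central at $w$. Moreover,
$$|v(0)|\ge\delta e^{-Kk}>C_1e^{-\mu n}$$
when $n$ is large or infinite. Both alternatives of Lemma 5 fail, a contradiction. ∎

## 4. Proof of Theorem 1(A)

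Let $\sigma\in\Lambda$ be a singularity and fix $y\in\Lambda\setminus\{\sigma\}$. Apply Proposition 6 to $(\{\sigma\},\Lambda)$ with $\delta<|y-\sigma|/3$. Suppose that $G_{\varepsilon/2}(2n)<\gamma n/2$ for some large $n$. We glue twice, at scale $\varepsilon/2$.

First glue $(\sigma,n)$ to $(x,n)$. This gives $\tau\le\gamma n/2$ and a point $w\in\Lambda$ that $\varepsilon/2$-traces $(x,n)$, with
$$|\phi_{-t}w-\sigma|\le\varepsilon/2\qquad(\tau\le t\le\tau+n).$$

Next glue $(y,0)$ to the segment $(\phi_{-\tau}w,\tau+n)$, which includes the first gap. This gives $\tau'\le\gamma n/2$ and $w'\in\Lambda$ with
$$|\phi_tw'-\phi_tw|\le\varepsilon/2\quad(-\tau\le t\le n),\qquad |\phi_{-\tau-\tau'}w'-y|\le\varepsilon/2.$$

Proposition 6 applies with $g=\tau$ and $k=\tau+\tau'$. At time $-k$ it gives $|y-\sigma|\le2\delta+\varepsilon<3\delta$, a contradiction. Hence $G_{\varepsilon/2}(n)\ge\gamma n/4$ for all large $n$. ∎

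## 5. Proof of Theorem 1(B) and (C)

### Counting pasts

**Lemma 7.** *Let $\Gamma$ be central, and let $\delta,\varepsilon,\gamma$ be as in Proposition 6. There is $C_2>0$ such that the following holds for large $n$. Let $b_1,\dots,b_m\in\Lambda$ and $k_1,\dots,k_m\in[0,\gamma n/2]$. Suppose that*

- *$\operatorname{dist}(\phi_{-t}b_i,\Gamma)\le\varepsilon/2$ for $0\le t\le k_i$;*
- *for $i\ne j$ there is $t\in[0,\min\{k_i,k_j\}]$ with $|\phi_{-t}b_i-\phi_{-t}b_j|>3\delta$.*

*Then $G_{\varepsilon/2}(n)+1\ge\min\{\gamma n/2,\ C_2^{-1}\log m\}$.*

*Proof.* Put $g=G_{\varepsilon/2}(n)+1$ and assume $g\le\gamma n/2$. Glue $(\phi_{-k_i}b_i,k_i)$ to $(x,n)$ at scale $\varepsilon/2$, with gap $\tau_i\le g$. Let $z_i$ be the position of the gluing orbit at the end of the first segment.

Partition $M$ into sets of diameter at most $\varepsilon e^{-Kg}$, and $[0,g]$ into intervals of length at most $\varepsilon/(2K)$. Since $g\ge1$, this can be done with at most $e^{C_2g}$ product cells, where $C_2$ does not depend on $n$.

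Suppose $(z_i,\tau_i)$ and $(z_j,\tau_j)$ lie in the same cell. Then $w=\phi_{\tau_i}z_i$ and $w'=\phi_{\tau_i}z_j$ satisfy the hypotheses of Proposition 6, with $\tau_i$ and $\tau_i+\min\{k_i,k_j\}$ in place of $g$ and $k$. Therefore
$$|\phi_{-t}b_i-\phi_{-t}b_j|\le2\delta+\varepsilon<3\delta\qquad(0\le t\le\min\{k_i,k_j\}),$$
and so $i=j$. Thus $m\le e^{C_2g}$. ∎

It remains to construct central sets with many different pasts. Let $\Lambda$ be the maximal invariant set in an open set $U$. Choose local stable and unstable manifolds so small that their forward and backward orbits, respectively, stay in $U$.

By (A), we may assume that $\Lambda$ has no singularities. Then $Q$ is a periodic orbit of index $s$. In proving (B) and (C) we may also assume
$$\liminf_{n\to\infty}G_\eta(n)/n=0\quad\text{for every }\eta>0,\tag{5}$$
since otherwise the linear bound already holds.

### Connecting periodic orbits

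**Lemma 8.** *Assume (5). Let $O_1,O_2\subset\Lambda$ be hyperbolic periodic orbits, possibly equal, with $\operatorname{ind}O_1=s$. Every $a\in\Lambda\cap W^u_{\rm loc}(O_1)$ sufficiently close to $O_1$ is a limit of points of $\Lambda\cap W^u_{\rm loc}(O_1)\cap W^s(O_2)$.*

*Proof.* The space $T_aW^u(O_1)$ has dimension $d-s$. It meets $E^s_a$ trivially, since nonzero vectors in $E^s$ have unbounded backward images.

Fix $q\in O_2$. We have $E^s_q\subset T_qW^s(O_2)$. Use orthogonal projection onto $T_qM=E^c_q\oplus E^s_q$ as a chart near $q$. Choose $\beta\in(0,\alpha]$ so small that:

- nonzero chords of $W^u_{\rm loc}(O_1)$ near $a$ are not $\beta$-stable at points of $\Lambda$ near $a$;
- any subset of $M$ near $q$ whose chords are $2\beta$-central at $q$ is the graph of a $\frac12$-Lipschitz map from a subset of $E^c_q$ to $E^s_q$.

Take $T$ from Lemma 3 and fix a small $\eta>0$. By (5), along a sequence $n\to\infty$ we can glue $(\phi_{-n}a,n)$ to $(\phi_{-T}q,n)$ at scale $\eta$ with gap $o(n)$. Count the first $T$ time units of the second segment as part of the gap. We obtain $z\in\Lambda$ and $\tau\ge T$ with $\tau=o(n)$, $|z-a|\le\eta$ and $|\phi_\tau z-q|\le\eta$. By (2), for some $\nu>0$,
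$$\operatorname{dist}(z,W^u_{\rm loc}(O_1))+\operatorname{dist}(\phi_\tau z,W^s_{\rm loc}(O_2))=O(e^{-\nu n}).$$

Let $z_1\in W^u_{\rm loc}(O_1)$ be nearest to $z$. In a fixed chart of this manifold, let $D$ be the closed disc of radius $e^{-\nu n/2}$ about $z_1$. Since $e^{K\tau}=e^{o(n)}$, all points of $D$ trace $(z,\tau)$ with error tending to zero. By Lemma 3, the chords of $\phi_\tau D$ are $\beta$-central at $\phi_\tau z$, and so $2\beta$-central at $q$. Thus $\phi_\tau D$ is a $\frac12$-Lipschitz graph.

Translate the chart so that $\phi_\tau z_1$ is the origin. The boundary of $\phi_\tau D$ is at distance at least $e^{-\nu n/2-o(n)}$ from the origin, and $\dim D=\dim E^c_q$. By invariance of domain, $\phi_\tau D$ contains the graph of a $\frac12$-Lipschitz map $F$, with $F(0)=0$, over the closed ball in $E^c_q$ of radius $r=e^{-\nu n/2-o(n)}$.

The manifold $W^s_{\rm loc}(O_2)$ has a point within $e^{-\nu n+o(n)}=o(r)$ of the origin. It is $C^1$ and its tangent space at $q$ contains $E^s_q$. So, for small $\eta$, it contains a graph through that point of a $\frac12$-Lipschitz map $H$ from a ball of fixed radius in $E^s_q$ to $E^c_q$. In particular $|H(0)|=o(r)$.

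For large $n$, the map $H\circ F$ is therefore a contraction of the ball of radius $r$ into itself. Its fixed point gives $z_2\in D$ with $\phi_\tau z_2\in W^s_{\rm loc}(O_2)$. The whole orbit of $z_2$ lies in $U$, so $z_2\in\Lambda$. Finally $|z_2-a|\le2\eta$. ∎

### Slow points

Let $O$ be the periodic orbit in (B), and let $f$ be the flow map at its period. For $q\in O$, let
$$S(q)=\{y:|\phi_ty-\phi_tq|\to0\text{ as }t\to\infty\}.$$
This is the stable manifold of the point $q$. It is $C^1$, has dimension $\operatorname{ind}O$, and its tangent vectors are those whose forward images tend to zero. Each $y\in W^s(O)$ lies in a unique $S(q)$, and $q$ depends continuously on $y\in W^s_{\rm loc}(O)$.

Call $y\in S(q)$ *slow* if $f^jy-q$ is not $\alpha$-stable at $q$ for infinitely many $j\ge0$. A slow point does not lie on $O$. Applying Lemma 3 with arbitrarily small $\beta$, starting from a sufficiently late such $j$, gives
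$$\operatorname{dist}(\phi_ty-\phi_tq,E^c_{\phi_tq})=o(|\phi_ty-\phi_tq|)\qquad(t\to\infty).\tag{6}$$
In particular, every point on the orbit of a slow point is slow.

Slowness is an open condition in $W^s_{\rm loc}(O)$. Indeed, fix a large $j$ for which $f^jy-q$ is not $\alpha$-stable. For nearby $y'\in S(q')$, the chord $f^jy'-q'$ is not $\alpha$-stable at $q'$, and $f^jy'$ $\delta_0$-traces the entire forward orbit of $q'$. By Lemma 3, $y'$ is slow.

The next two lemmas do not use (5).

**Lemma 9.** *If $\Lambda\cap W^u(Q)\cap W^s(O)\ne\emptyset$, then $\Lambda$ contains a slow point.*

*Proof.* Take $h$ in this intersection, with $h\in S(q)$. As in Lemma 8, $T_hW^u(Q)$ is a complement of $E^s_h$. Also $E^s_h\subset T_hS(q)$. So $W^u(Q)$ and $S(q)$ are transverse at $h$, and their local intersection has dimension $\operatorname{ind}O-s\ge1$. It contains a $C^1$ arc $J$ through $h$ whose tangent at $h$ is not in $E^s_h$.

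For large $t_0$ we have $\phi_{-t_0}J\subset W^u_{\rm loc}(Q)$ and $\phi_{t_0}J\subset W^s_{\rm loc}(O)$. After shortening $J$, we also have $\phi_tJ\subset U$ for $|t|\le t_0$. Local maximality gives $J\subset\Lambda$.

Choose $\beta\le\alpha$ such that short nonzero chords of $J$ from $h$ are not $\beta$-stable at $h$. Choose $h'\in J\setminus\{h\}$ so close to $h$ that Lemma 3 applies along their entire forward orbits. Then $f^jh-f^jh'$ is $2\alpha$-central at $q$ for all large $j$.

Suppose neither $h$ nor $h'$ is slow. Then $f^jh-q$ and $f^jh'-q$ are $\alpha$-stable at $q$ for all large $j$. By domination, there are an iterate $F=f^l$ and a number $A>0$ such that $\|DF|E^s_q\|\le A$ and $|DF\,v|\ge8A|v|$ for $v\in E^c_q$. For $b,b'\to q$ and $*=s,c$,
$$P^*_q(Fb-Fb')=DF(q)\,P^*_q(b-b')+o(|b-b'|).$$
Together with (1), this gives
$$|F^jh-q|+|F^jh'-q|=O((2A)^j),\qquad |F^jh-F^jh'|\ge c(4A)^j$$
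for some $c>0$. These estimates contradict the triangle inequality. ∎

**Lemma 10.** *If $y\in\Lambda$ is slow, then $O\cup\phi_{[0,\infty)}y$ is central. If also $y\in W^u(O)$, then $O\cup\phi_{\mathbb R}y$ is central.*

*Proof.* Call the set $\Gamma$. By compactness, it suffices to consider chords whose endpoints converge to a point $q\in\Gamma$. If $q\notin O$, then $\Gamma$ is a single orbit arc near $q$, and Lemma 4 applies.

Let $q\in O$. Choose a small $C^1$ cross-section $\Sigma$ containing local stable and unstable manifolds of the point $q$. The set $\Gamma\cap\Sigma$ consists of $q$, points of one forward $f$-orbit in the stable manifold and, in the second case, points of one backward $f$-orbit in the unstable manifold. As $e\to q$ in this set,
$$\operatorname{dist}(e-q,E^c_q)=o(|e-q|).$$
For the forward orbit this is (6). For the backward orbit it holds because the unstable subspace at $q$ lies in $E^c_q$.

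In an adapted norm, the distance to $q$ decreases by a definite factor at each step along either sequence. The two manifolds meet at a positive angle. Hence distinct $e,e'\in\Gamma\cap\Sigma$ near $q$ satisfy
$$|e-e'|\ge c(|e-q|+|e'-q|)$$
for some $c>0$. It follows that $\operatorname{dist}(e-e',E^c_q)=o(|e-e'|)$.

Finally, points of $\Gamma$ near $q$ have the form $\phi_ue$, with $e\in\Gamma\cap\Sigma$ and $u$ small. We have
$$\phi_ue-\phi_{u'}e'=(e-e')+(u-u')X(q)+o(|e-e'|+|u-u'|).$$
This chord has length comparable to $|e-e'|+|u-u'|$, and $X(q)\in E^c_q$. The lemma follows. ∎

### Proof of (B)

Lemma 8, with $O_1=Q$, $O_2=O$ and $a\in Q$, gives a point of $\Lambda\cap W^u(Q)\cap W^s(O)$. By Lemmas 9 and 10, there is a slow point $y\in\Lambda$, and $\Gamma=O\cup\phi_{[0,\infty)}y$ is central.

Take a small $\delta<\operatorname{dist}(y,O)/4$, and choose $R>0$ with $\operatorname{dist}(\phi_ty,O)<\delta$ for $t\ge R$. Put
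$$b_i=\phi_{iR}y,\qquad k_i=iR,\qquad 1\le i\le m=\lfloor\gamma n/(2R)\rfloor.$$
For $i<j$, the points $\phi_{-k_i}b_i=y$ and $\phi_{-k_i}b_j=\phi_{(j-i)R}y$ are more than $3\delta$ apart. Lemma 7 gives $G_{\varepsilon/2}(n)\ge c\log n$ for large $n$. ∎

### Proof of (C)

For $-X$, the orbit $O$ has index $\dim E^u$. Apply Lemma 8 to $-X$, with $O_1=O_2=O$ and with $a$ a late point on the orbit of the slow point $y$. Since slowness is open, we obtain a slow point $y'\in\Lambda\cap W^s(O)\cap W^u(O)$.

This homoclinic point is transverse. Indeed, $T_{y'}W^u(O)$ contains $E^u_{y'}$, while $T_{y'}W^s(O)$ meets $E^u_{y'}$ trivially and has complementary dimension. Thus $\Gamma=O\cup\phi_{\mathbb R}y'$ is a hyperbolic set. It is central by Lemma 10.

Fix a compact neighbourhood of $\Gamma$ in $U$ whose maximal invariant set $\Omega_0\subset\Lambda$ is hyperbolic. The time-one map on $\Omega_0$ is entropy-expansive. Hence there is $\delta_*>0$ such that, on every compact invariant subset of $\Omega_0$, the entropy equals the growth rate of spanning sets at any fixed scale at most $\delta_*$ [B]. Choose a small $\delta<\delta_*/6$, and then $\varepsilon,\gamma$ from Proposition 6.

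By the Birkhoff–Smale theorem, the $\varepsilon/2$-neighbourhood of $\Gamma$ contains a compact invariant set $\Omega\subset\Omega_0$ with entropy $h_0>0$. Let $m_k$ be the largest cardinality of a $(k,3\delta)$-separated set for $\phi_1|\Omega$. For each $j$ there is a $(jk,6\delta)$-spanning set with at most $m_k^j$ elements. Therefore $m_k\ge e^{h_0k}$.

Take $k=\lfloor\gamma n/2\rfloor$. Apply Lemma 7 to the image under $\phi_k$ of such a separated set, with all $k_i=k$. This gives $G_{\varepsilon/2}(n)\ge cn$ for large $n$. ∎

## 6. Proof of Theorem 1(D)

Suppose that, with the permitted time changes, gluing with bounded gaps holds at every scale. Then (3) holds. Define a central pair $(\Gamma,\Gamma')$ and a point $y\notin\Gamma$ as follows.

- If $\Lambda$ contains a singularity $\sigma$, take $(\Gamma,\Gamma')=(\{\sigma\},\Lambda)$ and any $y\in\Lambda\setminus\{\sigma\}$.
- Otherwise, glue longer and longer segments of $Q$ to segments of $O$, at a small scale. A limit orbit lies in $\Lambda\cap W^u(Q)\cap W^s(O)$. Lemmas 9 and 10 give a slow point $y$ and the central pair $(\Gamma,\Gamma')=(O,\,O\cup\phi_{[0,\infty)}y)$.

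Apply Proposition 6 with $\delta<\operatorname{dist}(y,\Gamma)/3$. Let $g$ bound the gaps at scale $\varepsilon/2$.

There is $R$ such that, for every $k$, some segment of length $k$ in $\Gamma'$ starts within $\varepsilon/2$ of $y$ and stays within $\varepsilon/2$ of $\Gamma$ after time $R$. In the singular case, obtain it by gluing $(y,0)$ to $(\sigma,2k)$. In the periodic case, use $(y,k)$.

Glue this segment, with $k=10^i$, to $(x,n)$, and pass to a limit as $n\to\infty$. We obtain $w_i\in Z(\varepsilon,\infty)$ and $t_i\in[10^i/2,\ 2\cdot10^i+g]$ such that $|\phi_{-t_i}w_i-y|\le\varepsilon$ and
$$\operatorname{dist}(\phi_{-t}w_i,\Gamma')\le\varepsilon\quad(g\le t\le t_i),\qquad \operatorname{dist}(\phi_{-t}w_i,\Gamma)\le\varepsilon\quad(g\le t\le t_i-2R).$$

By compactness, there are arbitrarily large $i<j$ with $|w_i-w_j|\le\varepsilon e^{-Kg}$. For large $i$ we have $g\le t_i\le t_j-2R$. Apply Proposition 6 with $w=w_j$, $w'=w_i$, $k=t_i$ and $n=\infty$. It gives $\operatorname{dist}(y,\Gamma)\le2\delta+2\varepsilon<3\delta$, a contradiction. ∎

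## 7. The hypotheses are needed

We use the facts that a transitive Anosov flow with incommensurate periods is mixing, and that a mixing Anosov flow has specification [FH, Theorems 6.2.11 and 7.3.4].

**Local maximality in (B) and (C).** Take a mixing Anosov flow on a manifold $Y$, with stable dimension $s$. On $Y\times S^1$, add the equation $\dot\vartheta=\rho\sin\vartheta$. Here $\rho$ is a small smooth function on $Y$, positive on one periodic orbit and negative on another. These orbits have indices $s$ and $s+1$ in $Y\times S^1$. The set $Y\times\{0\}$ has specification and satisfies every hypothesis of (B) and (C) except local maximality.

**The thresholds in (H).** We construct a partially hyperbolic set with specification that contains a hyperbolic singularity of index $s+2$ and a hyperbolic periodic orbit of index $s+1$. So (A) fails if either threshold is raised by one. The local model is the zero energy level of a Hamiltonian saddle-focus, as in [D].

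Suspend an automorphism of the 2-torus with eigenvalues $-e^{\pm\kappa}$, $\kappa>0$, obtaining a flow on a 3-manifold $Y$. The periodic orbit $O_0$ of the origin has a neighbourhood with coordinates
$$(\vartheta+1,u,v)\sim(\vartheta,-u,-v),\qquad \dot\vartheta=1,\quad\dot u=\kappa u,\quad\dot v=-\kappa v.$$
Make a smooth time change away from this neighbourhood so that another periodic orbit has irrational period. The resulting flow has specification.

The map $\Psi(\vartheta,u,v)=e^{i\pi\vartheta}(u,v)\in\mathbb C^2$ is well defined, collapses $O_0$ to $0$, and is an injective immersion off $O_0$. It carries the vector field to
$$L(z_1,z_2)=\big((\kappa+i\pi)z_1,\ (-\kappa+i\pi)z_2\big).$$

Let $\iota$ be a smooth embedding of $Y$ in a Euclidean space. Choose cutoffs $\chi,\chi_1$ supported in the coordinate neighbourhood, with $\chi=1$ near $O_0$ and $\chi_1=1$ near $\operatorname{supp}\chi$. Define
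$$\Phi=\big(\chi_1\Psi,\ (1-\chi)\iota,\ 1-\chi\big):Y\to\mathbb R^D.$$
Where $\chi\ne1$, the last two components recover $\iota$. Near points with $\chi=1$, the first component is $\Psi$. Thus $\Phi^{-1}(0)=O_0$, and $\Phi$ properly embeds $Y\setminus O_0$ in $\mathbb R^D\setminus\{0\}$.

By a partition of unity, extend the induced field on $\Phi(Y)$ to a smooth compactly supported field that equals $L\oplus\mathrm{Id}$ near $0$. Then $0$ is hyperbolic of index $2$. Near another periodic orbit, add a field that vanishes on $\Phi(Y)$ and strongly expands its normal directions. That orbit becomes hyperbolic of index $1$. The flow on $\Phi(Y)$ is a factor of the flow on $Y$, so it has specification.

Finally, regard the field as defined on $S^D$, and take its product with a circle flow that has a sufficiently strongly attracting fixed point $o$. The set $\Phi(Y)\times\{o\}$ is partially hyperbolic with $s=1$. It has specification, and its two distinguished critical elements have indices $s+2$ and $s+1$.

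## References

[AST] A. Arbieto, L. Senos, T. Sodero, *The specification property for flows from the robust and generic viewpoint*, J. Differential Equations 253 (2012), 1893–1909.

[B] R. Bowen, *Entropy-expansive maps*, Trans. Amer. Math. Soc. 164 (1972), 323–331.

[BC] C. Bonatti, S. Crovisier, *Center manifolds for partially hyperbolic sets without strong unstable connections*, J. Inst. Math. Jussieu 15 (2016).

[BDT] C. Bonatti, L. Díaz, G. Turcat, *Pas de "shadowing lemma" pour des dynamiques partiellement hyperboliques*, C. R. Acad. Sci. Paris 330 (2000), 587–592.

[BTV1] T. Bomfim, M. J. Torres, P. Varandas, *Topological features of flows with the reparametrized gluing orbit property*, J. Differential Equations 262 (2017), 4292–4313.

[BTV2] T. Bomfim, M. J. Torres, P. Varandas, *The gluing orbit property and partial hyperbolicity*, J. Differential Equations 272 (2021), 203–221.

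[BV] T. Bomfim, P. Varandas, *The gluing orbit property, uniform hyperbolicity and large deviations principles for semiflows*, J. Differential Equations 267 (2019), 228–266.

[D] R. Devaney, *Homoclinic orbits in Hamiltonian systems*, J. Differential Equations 21 (1976), 431–438.

[FH] T. Fisher, B. Hasselblatt, *Hyperbolic Flows*, European Mathematical Society, 2019.

[H] D. Hart, *On the smoothness of generators*, Topology 22 (1983), 357–363.

[MM] R. Metzger, C. Morales, *Sectional-hyperbolic systems*, Ergodic Theory Dynam. Systems 28 (2008), 1587–1597.

[MPP] C. Morales, M. J. Pacifico, E. Pujals, *Robust transitive singular sets for 3-flows are partially hyperbolic attractors or repellers*, Ann. of Math. 160 (2004), 375–432.

[S] P. Sun, *Ergodic measures of intermediate entropies for dynamical systems with the approximate product property*, arXiv:1906.09862.

[SVY] N. Sumi, P. Varandas, K. Yamamoto, *Specification and partial hyperbolicity for flows*, arXiv:1502.00745.

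[WW] X. Wen, L. Wen, *No-shadowing for singular hyperbolic sets with a singularity*, arXiv:2003.05165.
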